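# Pure order ideals for subdivided matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley conjectured that the $h$-vector of every matroid is a pure $O$-sequence. We prove this for matroids whose series classes can be ordered so as to satisfy a family of rank inequalities. The order ideal is built by deletion and contraction along a flag of quotients. In particular, the conjecture holds for any matroid whose elements are subdivided with superincreasing lengths, and hence for a positive proportion of the subdivisions of every matroid and every graph. The same construction recovers the cases of paving matroids and of corank two. The general conjecture is not settled here.

## 1. Introduction

The independent sets of a matroid form a shellable complex, so its $h$-vector counts the monomials of an order ideal by degree. Stanley conjectured in 1977 that this order ideal can be chosen *pure*, meaning that all of its maximal monomials have the same degree [St].

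The conjecture has been proved under various structural assumptions. These include cographic matroids [Me], lattice path matroids [Sch], cotransversal matroids [Oh], paving matroids [MNRV] and internally perfect matroids [Da]. It is also known in rank three [HSZ], [DKK], in rank four [KS] and in corank two [DKK].

The work closest to ours is that of Constantinescu, Kahle and Varbaro [CKV]. They regard the dual matroid as a simple matroid with multiplicities and remove one parallel class at a time. Among other cases, they prove the conjecture in Cohen–Macaulay type at most five. We use the same point of view and the same recursion.

To *subdivide* an element is to replace it by several elements in series. For a graph this replaces an edge by a path. Subdivision fixes the corank and the last non-zero entry of the $h$-vector, while the rank grows. A fixed number of monomials in a fixed number of variables must then produce a long prescribed sequence.

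The aim of this paper is to give a construction for this situation which puts no restriction on the matroid being subdivided. Theorem 3.7 proves the conjecture whenever the series classes have an *admissible* order. An order is admissible, for example, if each class is at least as large as all the later ones together.

Deletion and contraction write an $h$-polynomial as a sum of two smaller ones. The two corresponding order ideals can be glued only if one projects into the other, and this containment does not survive a naive induction. We therefore attach a set of monomials to a whole flag of quotients, and prove that it projects into the set attached to the flag with its first member removed. Contracting a flag gives another flag, so this stronger statement can be proved inductively.

Section 2 collects the required facts on $h$-polynomials and quotients. Section 3 contains the construction and the proof. Section 4 gives applications and shows where the method stops.

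## 2. Preliminaries

### 2.1. Order ideals

We identify monomials with their exponents in $\mathbb N^k$, where $\mathbb N=\{0,1,\dots\}$. The degree of $u$ is $|u|=\sum u_i$. A finite set $\Omega\subset\mathbb N^k$ is an **order ideal** if it is closed under decreasing coordinates. It is **pure** if all of its maximal elements have the same degree. The coefficients of $\sum_{u\in\Omega}t^{|u|}$, for a pure order ideal $\Omega$, form a **pure $O$-sequence**.

Let $\varepsilon$ be the first standard basis vector, and let $\pi:\mathbb N^k\to\mathbb N^{k-1}$ forget the first coordinate.

### 2.2. The $h$-polynomial and duality

We follow [Ox] for matroid terminology. If a matroid $\Delta$ of rank $\rho$ has $f_j$ independent sets of size $j$, its $h$-polynomial is
$$h_\Delta(t)=\sum_j f_j\,t^j(1-t)^{\rho-j}.$$
It is convenient to work with duals, so we set $H_Q=h_{Q^*}$. Deleting a loop of $Q$ does not change $H_Q$, and $H_Q=1$ if $Q$ has rank zero.

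**Lemma 2.1.** *Let $P$ be a parallel class of $Q$ of size $p$. Then*
$$H_Q=(1+t+\dots+t^{p-1})H_{Q/P}+t^pH_{Q\setminus P},$$
*where the last term is omitted if $Q\setminus P$ has smaller rank than $Q$.*

*Proof.* For a non-loop $e$, the usual recursion reads $H_Q=H_{Q/e}+tH_{Q\setminus e}$, with the last term omitted if $e$ is a coloop. Apply it to the elements of $P$ in turn. Each contraction which appears is $Q/P$ together with loops. ∎

**Lemma 2.2.** *Suppose that $Q$ has rank $k\ge1$ and that all of its cocircuits have more than $c$ elements. If $\Omega\subset\mathbb N^k$ has degree generating function $H_Q$, then $\Omega$ contains every vector of degree at most $c$.*

*Proof.* Let $Q$ have $n$ elements. All sets of size at most $c$ are independent in $Q^*$. Hence, modulo $t^{c+1}$,
$$H_Q\equiv\sum_j\binom nj t^j(1-t)^{n-k-j}=(1-t)^{-k}.$$
This is the generating function of all of $\mathbb N^k$. ∎

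### 2.3. Flags of quotients

A matroid $Q'$ is a **quotient** of a matroid $Q$ on the same ground set if $\operatorname{cl}_Q(A)\subset\operatorname{cl}_{Q'}(A)$ for all $A$. We use the following standard facts, see [Ox, Section 7.3].

- A quotient of $Q$ with the same rank as $Q$ is equal to $Q$.
- The relation of being a quotient is preserved by contracting a subset.
- The truncation of $Q$ is a quotient of $Q$.
- The contraction $Q/P$ is a quotient of $Q\setminus P$.

**Definition 2.3.** A **flag of rank $k$** is a sequence $\mathcal Q=(Q_0,\dots,Q_k)$ of matroids on one ground set, where $Q_j$ has rank $k-j$ and each member is a quotient of the preceding one. For $k\ge1$, its **tail** is $\mathcal Q^-=(Q_1,\dots,Q_k)$.

Let $P$ be a parallel class of $Q_0$, and let $l$ be the last index for which $P$ has rank one in $Q_l$. Then $Q_j/P$ has rank $k-j-1$ for $j\le l$, and rank $k-j$ for $j>l$. In particular $Q_l/P=Q_{l+1}/P$. Removing this repetition leaves a flag of rank $k-1$, denoted $\mathcal Q/P$.

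If $Q_0\setminus P$ still has rank $k$, placing it in front of $\mathcal Q/P$ gives a flag $(Q_0\setminus P,\mathcal Q/P)$ of rank $k$.

## 3. Order ideals from flags

Throughout this section $M$ is a loopless matroid of rank $d\ge1$ on $E$, with parallel classes $C_1,\dots,C_m$. We order $E$ so that the classes occur in this order. Write $E_{\le i}=C_1\cup\dots\cup C_i$, and define $E_{<i}$, $E_{>i}$ and $E_{\ge i}$ similarly.

Every matroid below is obtained from $M$ by taking quotients and by deleting or contracting unions of classes. Its ground set is therefore a union of classes, and each class consists either of loops or of mutually parallel elements. For such a matroid $Q$ and a subset $A$ of its ground set, put
$$\nu_i^Q(A)=|A\cap E_{>i}|+r_Q(A\cap E_{\le i})-r_Q(A).$$
This is the nullity of $A\cap E_{>i}$ after contracting $A\cap E_{\le i}$. By submodularity, it does not decrease when $A$ is enlarged.

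**Definition 3.1.** The order $C_1,\dots,C_m$ is **admissible** if
$$\nu_i^M(K)\le |C_i|$$
for every $i$ and every hyperplane $K$ of $M$ which meets $E_{<i}$.

The construction itself does not require admissibility.

**Definition 3.2.** For a flag $\mathcal Q$ of rank $k$, define $\Omega(\mathcal Q)\subset\mathbb N^k$ recursively. If $k=0$, it is the single point of $\mathbb N^0$. Otherwise, let $P$ be the parallel class in $Q_0$ of the first non-loop of $Q_0$, let $p=|P|$, and set
$$\Omega(\mathcal Q)=\Big(\{0,\dots,p-1\}\times\Omega(\mathcal Q/P)\Big)\ \sqcup\ \Big(p\varepsilon+\Omega(Q_0\setminus P,\mathcal Q/P)\Big).\tag{1}$$
The second piece is omitted if $Q_0\setminus P$ has rank less than $k$.

By induction, deleting loops of $Q_0$ from all members of the flag does not change $\Omega(\mathcal Q)$.

**Lemma 3.3.** *The set $\Omega(\mathcal Q)$ has degree generating function $H_{Q_0}$. If $Q_0$ has $n$ non-loops, then every maximal element of $\Omega(\mathcal Q)$ has degree $n-k$.*

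*Proof.* We use induction on the size of the ground set. The first statement follows by comparing (1) with Lemma 2.1.

Both $Q_0/P$ and $Q_0\setminus P$ have $n-p$ non-loops. The maximal elements of the two pieces of (1) therefore have degrees
$$(p-1)+(n-p)-(k-1)\qquad\text{and}\qquad p+(n-p)-k.$$
Both are equal to $n-k$. ∎

It remains to find a flag for which $\Omega(\mathcal Q)$ is an order ideal. For this we need a form of admissibility which passes to minors.

**Definition 3.4.** A matroid $Q$ as above is **tame** if:

1. the class $C_1$, when present, consists of loops;
2. $\nu_i^Q(A)\le|C_i|$ for every non-spanning set $A$ of $Q$ and every class $C_i$ in its ground set with $i\ge2$.

A flag is **good** if $Q_1,\dots,Q_k$ are tame, and $Q_0$ is either tame or a restriction $M|E_{\ge a}$ of rank $d$.

**Lemma 3.5.** *Suppose that the order is admissible.*

1. *If $\mathcal Q$ is good, then so are the flags on the right of (1).*
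2. *There is a good flag whose first member is $M$.*

*Proof.* Tameness is preserved by deleting classes without lowering the rank, and by truncation. In both cases a non-spanning set of the new matroid is non-spanning in the old one, and the ranks of its subsets are unchanged.

Next, let $Q$ be tame and let $P$ be a union of classes of rank at most one. We claim that $Q/P$ is tame. If $P$ consists of loops, this is a deletion. Otherwise choose a non-loop $e\in P$. If $A$ is non-spanning in $Q/P$, then $A\cup e$ is non-spanning in $Q$, and
$$\nu_i^{Q/P}(A)=|A\cap E_{>i}|+r_Q\big((A\cap E_{\le i})\cup e\big)-r_Q(A\cup e)\le\nu_i^Q(A\cup e).\tag{2}$$
Equality holds if $e\in E_{\le i}$. If $e\in E_{>i}$, the inequality holds because adding $e$ raises a rank by at most one. This proves the claim.

Now suppose that $M|E_{\ge a}$ has rank $d$, and put $N_a=(M|E_{\ge a})/C_a$. Let $A$ be non-spanning in $N_a$ and let $e\in C_a$. Then $A\cup e$ lies in a hyperplane $K$ of $M$. For $i>a$ this hyperplane meets $E_{<i}$, so (2) gives
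$$\nu_i^{N_a}(A)=\nu_i^M(A\cup e)\le\nu_i^M(K)\le|C_i|.$$
Thus $N_a$ is tame.

For part 1, the matroids $Q_j/P$ with $j\ge1$ are tame by the claim. If $Q_0$ is tame, then so is $Q_0/P$, and so is $Q_0\setminus P$ whenever it occurs in (1). If $Q_0=M|E_{\ge a}$, then $P=C_a$, $Q_0/P=N_a$ and $Q_0\setminus P=M|E_{\ge a+1}$.

For part 2, take $Q_0=M$. Let $Q_1$ be $N_1$ with $C_1$ adjoined as loops, and continue with the successive truncations of $Q_1$. ∎

**Proposition 3.6.** *Suppose that the order is admissible, and let $\mathcal Q$ be a good flag of rank $k$. Then $\Omega(\mathcal Q)$ is an order ideal. If $k\ge1$, then also*
$$\pi\big(\Omega(\mathcal Q)\big)\subset\Omega(\mathcal Q^-).\tag{3}$$

*Proof.* We use induction on the size of the ground set. There is nothing to prove if $k=0$. Otherwise let $e\in C_a$ be the first non-loop of $Q_0$, and let $P$ and $p$ be as in Definition 3.2. Since $C_a\subset P$, we have $p\ge|C_a|$.

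By Lemma 3.5, the induction hypothesis applies to the flags on the right of (1). Their sets are order ideals, and when the second piece is present,
$$\pi\big(\Omega(Q_0\setminus P,\mathcal Q/P)\big)\subset\Omega(\mathcal Q/P).$$
It follows that $\Omega(\mathcal Q)$ is an order ideal whose image under $\pi$ is $\Omega(\mathcal Q/P)$. To obtain (3), we must prove
$$\Omega(\mathcal Q/P)\subset\Omega(\mathcal Q^-).\tag{4}$$

If $e$ is a loop of $Q_1$, then $\mathcal Q/P$ is obtained from $\mathcal Q^-$ by deleting loops. The two sides of (4) are then equal.

Suppose that $e$ is not a loop of $Q_1$. Then $k\ge2$, and $a\ge2$ because $Q_1$ is tame. Moreover, $e$ is the first non-loop of $Q_1$. Let $P'\supset P$ be its parallel class in $Q_1$, and let $p'=|P'|$. By definition,
$$\Omega(\mathcal Q^-)=\Big(\{0,\dots,p'-1\}\times\Omega(\mathcal Q^-/P')\Big)\ \sqcup\ \Big(p'\varepsilon+\Omega(Q_1\setminus P',\mathcal Q^-/P')\Big),\tag{5}$$
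with the same convention on the second piece. Take $u\in\Omega(\mathcal Q/P)$. We show that it lies in one of these pieces.

*Case 1: $u_1<p'$.* The tail of $\mathcal Q/P$ differs from $\mathcal Q^-/P'$ only by the loops $P'\setminus P$. The induction hypothesis (3), applied to $\mathcal Q/P$, gives $\pi(u)\in\Omega(\mathcal Q^-/P')$. So $u$ lies in the first piece of (5).

*Case 2: $u_1\ge p'$.* Put $v=u-p'\varepsilon\in\mathbb N^{k-1}$ and $c=|v|$. Let $n$ be the number of non-loops of $Q_0$, and let $D$ be the set of those outside $P'$. Then $D\subset E_{>a}$ and $|D|=n-p'$. Lemma 3.3 gives $|u|\le n-p-(k-1)$, and hence
$$|D|-c\ge p+k-1.\tag{6}$$

Every subset $Z\subset D$ with at least $p+k-1$ elements spans $Q_1$. Indeed, otherwise $r_{Q_1}(Z)\le k-2$, so that
$$\nu_a^{Q_1}(Z)=|Z|-r_{Q_1}(Z)\ge p+1>|C_a|,$$
contrary to tameness.

By (6), the set $D$ spans $Q_1$ and still does so after removing any $c$ or fewer elements. Thus $Q_1\setminus P'$ has rank $k-1$, so the second piece of (5) is present. Also, every cocircuit of $Q_1\setminus P'$ has more than $c$ elements. Lemmas 2.2 and 3.3 now give
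$$v\in\Omega(Q_1\setminus P',\mathcal Q^-/P').$$
So $u$ lies in the second piece of (5), and (4) is proved. ∎

**Theorem 3.7.** *Let $\Delta$ be a matroid, and let $M$ be its dual with the loops deleted. If the parallel classes of $M$, which are the series classes of $\Delta$, have an admissible order, then the $h$-vector of $\Delta$ is a pure $O$-sequence.*

*Proof.* We have $h_\Delta=H_M$. If $M$ has rank zero, this polynomial is $1$. Otherwise Lemma 3.5 provides a good flag $\mathcal Q$ beginning with $M$. By Proposition 3.6, the set $\Omega(\mathcal Q)$ is an order ideal. By Lemma 3.3, it is pure and has generating function $h_\Delta$. ∎

## 4. Subdivisions and examples

Let $\Delta$ be a matroid on $\{1,\dots,n\}$, and let $\ell$ be a vector of $n$ positive integers. Denote by $\Delta(\ell)$ the matroid obtained by replacing each $i$ with $\ell_i$ elements in series. Equivalently, $i$ is replaced with $\ell_i$ parallel copies in the dual.

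**Corollary 4.1.** *Suppose that, after relabelling,*
$$\ell_i\ge\ell_{i+1}+\dots+\ell_n\quad\text{for all } i.\tag{7}$$
*Then $\Delta(\ell)$ satisfies Stanley's conjecture, for every matroid $\Delta$.*

*Proof.* Order the series classes of $\Delta(\ell)$ by the smallest original element that they contain. By (7), $|C_i|\ge|E_{>i}|$ for all $i$. Since $\nu_i^M(K)\le|E_{>i}|$, the order is admissible. ∎

**Corollary 4.2.** *For every matroid $\Delta$ on $n\ge1$ elements, and in particular for the cycle matroid of every graph with $n$ edges, the following hold.*

1. *Some subdivision with $2^{n-1}$ elements satisfies Stanley's conjecture.*
2. *The proportion of $\ell\in\{1,\dots,N\}^n$ for which $\Delta(\ell)$ satisfies the conjecture has positive lower limit as $N\to\infty$.*
3. *If $\ell_i=\lfloor N^{U_i}\rfloor$, with the $U_i$ independent and uniform on $[0,1]$, then $\Delta(\ell)$ satisfies the conjecture with probability tending to one.*

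*Proof.* For part 1 take $\ell=(2^{n-2},\dots,2,1,1)$, or $\ell=(1)$ if $n=1$. For part 2, the inequalities (7) define a cone with non-empty interior. For part 3, the $U_i$ are almost surely distinct and positive. After sorting them, (7) holds for all large $N$. ∎

Less growth is needed when the circuits are large.

**Corollary 4.3.** *Let $\Delta$ be a matroid without coloops. It satisfies Stanley's conjecture in each of the following cases.*

1. *Every circuit omits at most $q$ series classes, and the sizes $x_1\ge\dots\ge x_m$ of the classes satisfy $x_i\ge x_{i+1}+\dots+x_{i+q-1}$ for $i\ge2$. Here $x_j=0$ for $j>m$.*
2. *$\Delta$ has corank two* [DKK].
3. *$\Delta$ is paving* [MNRV].

*Proof.* The hyperplanes of $M$ are the complements of the circuits of $\Delta$. In case 1, a hyperplane $K$ meeting $E_{<i}$ contains at most $q-1$ classes after $C_i$. Hence $\nu_i^M(K)\le|K\cap E_{>i}|\le x_i$. Case 2 is the case $q=1$.

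In case 3, every hyperplane of $M$ has at most $d$ elements. Then $\nu_i^M(K)\le|K|-r_M(K)\le1$, so every order is admissible. ∎

**Example 4.4.** Let $M$ be the Fano plane with lines $123$, $145$, $167$, $246$, $257$, $347$, $356$, and with multiplicities $(1,6,6,4,3,2,2)$. This order is admissible, although the multiplicities do not satisfy (7). The dual has rank $21$ on $24$ elements.

The set $\Omega$ consists of five slabs, one for each rank two matroid $N_a$ from the proof of Lemma 3.5.

| $a$ | sizes of the parallel classes of $N_a$ | maximal elements of the slab |
|---|---|---|
| 1 | $12,7,4$ | $(0,11,10),\ (0,18,3)$ |
| 2 | $6,6,5$ | $(6,5,10),\ (6,11,4)$ |
| 3 | $6,5$ | $(12,5,4)$ |
| 4 | $3,2,2$ | $(16,2,3),\ (16,4,1)$ |
| 5 | $2,2$ | $(19,1,1)$ |

Each slab projects into the preceding one. The eight vectors in the table all have degree $21$, and they generate the required order ideal.

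**Remark.** Proposition 3.6 fails without a hypothesis on the order. Give the Fano plane the multiplicities $(1,1,1,3,1,1,3)$. The projection of the second slab has maximal elements $(0,7)$ and $(4,3)$, while that of the third contains $(5,1)$. So $\Omega$ is not an order ideal. This is a limitation of the construction and not a counterexample to the conjecture. Theorem 3.7 says nothing about matroids with no admissible order.
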